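\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem*{keyproposition}{Proposition \ref{pro:key}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dbar}{\overline{\delta}}

\begin{document}

\title[Higher-Order Degrees and the Thurston Norm]{A Short Proof That the
Higher-Order Degrees Bound the Thurston Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of Results}

In this paper we give a short proof of S. Harvey's theorem that the degrees of
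the higher-order Alexander polynomials of a 3-manifold bound its Thurston norm
from below \cite[Theorem 10.1]{Ha}. The proof rests on one Mayer--Vietoris
sequence in an infinite cyclic cover. It uses no matrices, determinants or
Reidemeister torsion.

Throughout, $X$ is a compact, connected, oriented 3-manifold, possibly with
boundary, and $\beta_i$ denotes the ordinary $i^{th}$ Betti number. Surfaces
are compact, oriented and properly embedded. For a surface $F$ with components
$F_j$, let $\chi_-(F)=\sum_j\max\{0,-\chi(F_j)\}$. The \emph{Thurston norm}
$\|\psi\|_T$ of $\psi\in H^1(X;\Z)$ is the least value of $\chi_-$ on a
surface dual to $\psi$. Harvey's degrees $\dbar_n(\psi)$, $n\geq0$, are
recalled in Section \ref{sec:defs}.

We call the pair $(X,n)$ \emph{exceptional} if $\beta_1(X)=1$, $n=0$, and $X$
is neither $S^1\times S^2$ nor $S^1\times D^2$. We write $\widehat X$ for $X$
with its boundary spheres capped off by balls.

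\begin{maintheorem}[Harvey]
Let $\psi\in H^1(X;\Z)$ and $n\geq0$.
\begin{enumerate}
\item If $(X,n)$ is not exceptional, then $\dbar_n(\psi)\leq\|\psi\|_T$.
\item If $(X,n)$ is exceptional and $\psi$ generates $H^1(X;\Z)$, then
$\dbar_0(\psi)\leq\|\psi\|_T+1+\beta_3(\widehat X)$.
\item If $\psi:\pi_1(X)\twoheadrightarrow\Z$ is induced by a fibration
$X\to S^1$, then equality holds in whichever of $(1)$ and $(2)$ applies.
\end{enumerate}
\end{maintheorem}

In \cite{Ha}, part (2) is written with $\beta_3(X)$. This equals
$\beta_3(\widehat X)$ unless $\partial X$ is a non-empty union of spheres. In
that case the inequality with $\beta_3(X)$ can fail (Example \ref{ex:sphere}),
and the constant above is the one given by V. Turaev \cite[Theorem 1]{Tu}. The
case $n=0$ of the theorem is due to C. McMullen \cite{Mc}, and knot exteriors
were also treated by T. Cochran \cite{Co}.

The degree $\dbar_n(\psi)$ is the rank of a homology group over a skew field
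$\K$. Comparing it with a dual surface $F$ involves two problems. The first is
to bound it by the rank of $H_1(F;\K)$. Harvey does this by building a
presentation matrix $A+tB$ over a skew polynomial ring and reducing it by row
and column operations \cite[Sections 7 and 9]{Ha}. The second is that the rank
of $H_1(F;\K)$ exceeds $-\chi(F)$ if the coefficients are untwisted on some
component of $F$. Harvey handles such components by separate arguments for
$\beta_1(X)\geq2$ and $\beta_1(X)=1$ \cite[Propositions 10.6 and 10.9]{Ha},
together with a theorem of McMullen which provides a connected surface.

Turaev \cite{Tu} quotes Harvey's matrix estimate for the first problem. For
the second, he converts $F$ by an iterative procedure into a weighted surface
with connected complement, and then counts ranks over the quotient field of
the polynomial ring. The generalizations by S. Friedl \cite{F1} and by Friedl
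and W. L\"uck \cite{FL} also use the algebra of matrices over skew polynomial
rings. The shortest earlier argument that we know is Friedl's \cite{F2}. It is
written for commutative coefficients and empty or toroidal boundary, and he
notes that it can be adapted to Harvey's theorem. It starts from Turaev's
weighted surface, builds a cell structure on $X$ around it, and computes the
Reidemeister torsion from the boundary matrices. To reach $\dbar_n$ in this
way one also needs the Dieudonn\'e determinant and the relation between
torsion and homology from \cite{F1}.

We solve both problems at once and use none of these tools. Let $\psi$ be
primitive, let $Y$ be the corresponding infinite cyclic cover, and let $b_i$
denote Betti numbers over $\K$. Call $F$ \emph{reduced} if no non-empty union
of its components is zero in $H_2(X,\partial X;\Z)$, and identify $F$ with a
lift that cuts $Y$ into two halves.

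\begin{keyproposition}
If $F$ is a reduced surface dual to $\psi$ and $b_1(Y)$ is finite, then
$b_1(Y)\leq b_1(F)$ and $b_0(F)=b_0(Y)$.
\end{keyproposition}

The reason is that $H_1(Y;\K)$ is carried by a compact set, which can be
translated into either half of $Y$. So each half surjects on $H_1(Y;\K)$. The
Mayer--Vietoris sequence of the halves then gives the inequality on the left
of the term $H_1(Y;\K)$ and the equality on its right. The theorem follows by
computing $\chi(F)$.

The translation argument is not ours. With rational coefficients and a
connected surface, it is how McMullen bounds $\beta_1(\ker\psi)$ in
\cite[Proposition 6.1]{Mc}, and arguments of this kind go back to J. Milnor
\cite{Mi}. Our contribution is to run it over $\K$, for a surface that need
not be connected, and to observe that it then solves the second problem as
well. Two other results are related to the inequality for $b_1$. Harvey shows
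that the torsion of her module is generated by the homology of $F$ over the
polynomial ring \cite[Lemma 10.8]{Ha}, whereas a rank bound needs generation
over $\K$. A. Jaikin-Zapirain, M. Kudlinska and P. S\'anchez-Peralta
\cite{JKS} prove an analogous inequality for the first $L^2$-Betti numbers of
groups in an HNN splitting.

Apart from textbook topology, we quote three facts.
\begin{enumerate}
\item[(A)] If a group has a finite normal series with torsion-free abelian
quotients, then its integral group ring is an Ore domain
\cite[pp. 591--592, 611]{Pa}. The skew field of fractions of an Ore domain is
flat over it \cite[Proposition II.3.5]{St}.
\item[(B)] $\|k\psi\|_T=k\|\psi\|_T$ for all integers $k\geq0$
\cite[Theorem 1]{Th}.
\item[(C)] The map $H_1(\partial X;\Q)\to H_1(X;\Q)$ has rank
$\frac12\beta_1(\partial X)$ \cite[Lemma 3.5]{Hat}.
\end{enumerate}
The skew field in (A) is needed even to define $\dbar_n$. Fact (B) only
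reduces the theorem to primitive classes, and (C) is used only for the
constant in part (2).

\subsection{Outline of Paper}

In Section \ref{sec:defs} we recall the definition of $\dbar_n$ and restate it
in terms of $Y$. In Section \ref{sec:key} we prove Proposition \ref{pro:key}.
In Section \ref{sec:norm} we deduce the theorem.

\section{Definition of the Higher-Order Degrees}\label{sec:defs}

Let $G=\pi_1(X)$. Its \emph{rational derived series} is given by
$G_r^{(0)}=G$ and
\[
G_r^{(i+1)}=\ker\left(G_r^{(i)}\to H_1(G_r^{(i)};\Q)\right).
\]
Fix $n\geq0$. Let $\Gamma=G/G_r^{(n+1)}$, and let $X_n\to X$ be the regular
$\Gamma$-cover, with $\Gamma$ acting on the right.

Let $\psi$ be primitive, that is, an epimorphism $G\to\Z$. It factors through
$\Gamma$, and we put $\Gamma'=\ker(\psi:\Gamma\to\Z)$. The rational derived
series induces a finite normal series of $\Gamma'$ with torsion-free abelian
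quotients. So $\Gamma'$ is torsion-free, and by (A) the ring $\Z\Gamma'$ has a
skew field of fractions $\K$. Choose $t\in\Gamma$ with $\psi(t)=1$.
Conjugation by $t$ extends from $\Z\Gamma'$ to $\K$, and
$\Z\Gamma=\bigoplus_i t^i\,\Z\Gamma'$ is a subring of the skew Laurent
polynomial ring $\K[t^{\pm1}]=\bigoplus_i t^i\,\K$.

\begin{definition}[{\cite[Section 5]{Ha}}]
For primitive $\psi$, the degree $\dbar_n(\psi)$ is the rank over $\K$ of
\[
H_1\left(C_*(X_n)\otimes_{\Z\Gamma}\K[t^{\pm1}]\right)
\]
if this rank is finite, and is $0$ otherwise. For integers $k\geq0$ one sets
$\dbar_n(k\psi)=k\,\dbar_n(\psi)$.
\end{definition}

The space $Y=X_n/\Gamma'$ is the connected infinite cyclic cover of $X$
determined by $\psi$, and $t$ induces a generator of its deck group. For
$A\subseteq Y$ with preimage $\widetilde A\subseteq X_n$, put
\[
H_i(A;\K)=H_i\left(C_*(\widetilde A)\otimes_{\Z\Gamma'}\K\right),
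\qquad b_i(A)=\operatorname{rk}_\K H_i(A;\K).
\]
By flatness, $H_i(A;\K)=H_i(\widetilde A;\Z)\otimes_{\Z\Gamma'}\K$. If
$\Gamma'=1$, this is ordinary rational homology. We say that $A$
\emph{carries} $H_1(Y;\K)$ if $H_1(A;\K)\to H_1(Y;\K)$ is onto. We call a loop
in $Y$ \emph{twisted} if its image in $\Gamma'$ is non-trivial. This depends
only on the projection of the loop to $X$, so translates of twisted loops are
twisted.

The following lemma collects the consequences of the definitions that we need.

\begin{lemma}\label{lem:basic}
Let $\psi$ be primitive.
\begin{enumerate}
\item[(a)] $\dbar_n(\psi)=b_1(Y)$ if $b_1(Y)$ is finite, and
$\dbar_n(\psi)=0$ otherwise.
\item[(b)] If $A$ carries $H_1(Y;\K)$, then so does every translate of $A$ by
a deck transformation.
\item[(c)] Let $A$ be non-empty and path connected. Then $b_0(A)=0$ if $A$
contains a twisted loop, and $b_0(A)=1$ otherwise.
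\item[(d)] If $F\subset Y$ is a surface with $b_0(F)=0$, then
$b_1(F)=\chi_-(F)$.
\item[(e)] If $(X,n)$ is exceptional, then $\Gamma'=1$. If $\Gamma'=1$ and
$b_1(Y)\neq0$, then $(X,n)$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The direct sums above show that
$\K[t^{\pm1}]=\Z\Gamma\otimes_{\Z\Gamma'}\K$. Hence, as complexes of right
$\K$-modules,
\begin{equation}\label{equ:chains}
C_*(X_n)\otimes_{\Z\Gamma}\K[t^{\pm1}]=C_*(X_n)\otimes_{\Z\Gamma'}\K .
\end{equation}

(b) Right multiplication by $t^k$ is an additive automorphism of the complex
(\ref{equ:chains}), given by $c\otimes a\mapsto ct^k\otimes t^{-k}at^k$. It
maps the subcomplex belonging to $A$ onto the one belonging to the translate
$At^k$. It need not be $\K$-linear, but this does not affect surjectivity.

(c) $H_0(A;\K)$ is the quotient of $\K$ by the right ideal generated by the
elements $g-1$, for $g$ in the image of $\pi_1(A)$ in $\Gamma'$. If $g\neq1$,
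then $g-1$ is a unit.

(d) We may assume that $F$ is connected. By (c) the image of $\pi_1(F)$ in the
torsion-free group $\Gamma'$ is non-trivial, hence infinite. So $\widetilde F$
has no compact component, and $b_2(F)=0$. The cellular chain complex of $F$
over $\K$ has one basis element for each cell, so
$\chi(F)=b_0(F)-b_1(F)+b_2(F)=-b_1(F)\leq0$.

(e) If $n=0$ and $\beta_1(X)=1$, then $\Gamma\cong\Z$ and $\Gamma'=1$.
Conversely, suppose that $\Gamma'=1$. Then $\Gamma\cong\Z$ maps onto
$G/G_r^{(1)}\cong\Z^{\beta_1(X)}$, so $\beta_1(X)=1$ and
$\pi_1(Y)=G_r^{(1)}=G_r^{(n+1)}$. If $n\geq1$, it follows that
$G_r^{(1)}=G_r^{(2)}$, which says that $H_1(Y;\Q)=0$. The same vanishing holds
if $X$ is $S^1\times S^2$ or $S^1\times D^2$.
\end{proof}

\section{A Dual Surface in the Infinite Cyclic Cover}\label{sec:key}

Let $F$ be a surface dual to the primitive class $\psi$. Define
$f:X\to\R/\Z$ to be the normal coordinate on a product neighborhood
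$F\times[-\frac12,\frac12]$, and $\frac12$ elsewhere. Then $f$ induces $\psi$
and $f^{-1}(0)=F$. It lifts to a proper map $h:Y\to\R$ with $h\circ\tau=h+1$,
where $\tau$ is a generator of the deck group. The level set $h^{-1}(0)$
projects homeomorphically onto $F$, and we identify it with $F$. It is the
intersection of the two halves
\[
Y_+=h^{-1}[0,\infty),\qquad Y_-=h^{-1}(-\infty,0].
\]

\begin{proposition}\label{pro:key}
If $F$ is a reduced surface dual to $\psi$ and $b_1(Y)$ is finite, then
$b_1(Y)\leq b_1(F)$ and $b_0(F)=b_0(Y)$.
\end{proposition}

\begin{proof}
A basis of $H_1(Y;\K)$ is represented by finitely many cycles, so some compact
set $C\subset Y$ carries $H_1(Y;\K)$. Enlarge $C$ to a compact connected set
that contains $F$ and, if $\Gamma'\neq1$, a twisted loop. Choose an integer
$N>\max_C|h|$. Then $\tau^NC\subset Y_+$ and $\tau^{-N}C\subset Y_-$. By Lemma
\ref{lem:basic}(b), both maps $j_\pm:H_1(Y_\pm;\K)\to H_1(Y;\K)$ are onto.

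We claim that $Y_+$ is connected. Suppose that $P$ is a component other than
the one containing $\tau^NC$. Then $P$ meets $F$, because $Y$ is connected,
and $P$ misses the level set $h^{-1}(N)=\tau^NF\subset\tau^NC$. So $P$ lies in
$h^{-1}[0,N]$ and is compact. Now $P\cap F$ is a non-empty union of components
of $F$, each having $P$ on its positive side, and the rest of $\partial P$
lies in $\partial Y$. Hence $P\cap F$ is zero in $H_2(Y,\partial Y;\Z)$, and
so in $H_2(X,\partial X;\Z)$. This is impossible, since $F$ is reduced. In the
same way $Y_-$ is connected. By Lemma \ref{lem:basic}(c),
\begin{equation}\label{equ:b0}
b_0(Y_+)=b_0(Y_-)=b_0(Y),
\end{equation}
the common value being $0$ if $\Gamma'\neq1$ and $1$ if $\Gamma'=1$.

Now take the Mayer--Vietoris sequence with coefficients in $\K$:
\begin{align*}
H_1(F)\to H_1(Y_+)\oplus H_1(Y_-)&\xrightarrow{\,j_+-j_-\,}H_1(Y)\\
&\xrightarrow{\ \partial\ }H_0(F)\to H_0(Y_+)\oplus H_0(Y_-)\to H_0(Y)\to0.
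\end{align*}
Any $y\in H_1(Y)$ can be written as $y=j_+(y_+)=j_-(y_-)$. By exactness,
$(y_+,y_-)$ comes from a class in $H_1(F)$, and this class maps to $y$. Thus
$H_1(F)\to H_1(Y)$ is onto, and $b_1(Y)\leq b_1(F)$. Also $\partial=0$, since
$j_+$ is onto. Therefore $b_0(F)=b_0(Y_+)+b_0(Y_-)-b_0(Y)$, which is $b_0(Y)$
by (\ref{equ:b0}).
\end{proof}

\section{Relationship of $\dbar_n$ to the Thurston Norm}\label{sec:norm}

We can now prove the theorem.

\begin{theorem}[Harvey]\label{thm:main}
Let $\psi\in H^1(X;\Z)$ and $n\geq0$.
\begin{enumerate}
\item If $(X,n)$ is not exceptional, then $\dbar_n(\psi)\leq\|\psi\|_T$.
\item If $(X,n)$ is exceptional and $\psi$ generates $H^1(X;\Z)$, then
$\dbar_0(\psi)\leq\|\psi\|_T+1+\beta_3(\widehat X)$.
\item If $\psi:\pi_1(X)\twoheadrightarrow\Z$ is induced by a fibration
$X\to S^1$, then equality holds in whichever of $(1)$ and $(2)$ applies.
\end{enumerate}
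\end{theorem}

\begin{proof}
We begin with (1) and (2). We may assume that $\dbar_n(\psi)\neq0$ and, by
(B), that $\psi$ is primitive. Then $b_1(Y)=\dbar_n(\psi)$ is finite and
non-zero by Lemma \ref{lem:basic}(a). Among the surfaces dual to $\psi$ with
$\chi_-=\|\psi\|_T$, let $F$ have the fewest components. Discarding components
does not increase $\chi_-$, so $F$ is reduced and Proposition \ref{pro:key}
applies.

Case 1: $(X,n)$ is not exceptional. Then $\Gamma'\neq1$ by Lemma
\ref{lem:basic}(e), so $b_0(F)=b_0(Y)=0$. By Lemma \ref{lem:basic}(d),
\[
\dbar_n(\psi)\leq b_1(F)=\chi_-(F)=\|\psi\|_T.
\]

Case 2: $(X,n)$ is exceptional. Then $\Gamma'=1$, so $b_i=\beta_i$ and
$\beta_0(F)=\beta_0(Y)=1$. Hence
\[
\dbar_0(\psi)\leq\beta_1(F)=-\chi(F)+1+\beta_2(F)\leq\|\psi\|_T+1+\beta_2(F).
\]
If $F$ has boundary, then $\beta_2(F)=0$ and we are done. If $F$ is closed,
then $\psi$ vanishes on every loop in $\partial X$. Since $\beta_1(X)=1$, the
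map $H_1(\partial X;\Q)\to H_1(X;\Q)$ is then zero. By (C), every component of
$\partial X$ is a sphere, so $\beta_3(\widehat X)=1=\beta_2(F)$.

For (3), let $F$ be a fiber. Then $Y\cong F\times\R$, so $F$ is connected,
$b_i(F)=b_i(Y)$ for all $i$, and $\dbar_n(\psi)=b_1(F)$. It suffices to prove
the inequalities opposite to (1) and (2). If $\Gamma'\neq1$, then $(X,n)$ is
not exceptional, $b_0(F)=0$, and Lemma \ref{lem:basic}(d) gives
$\dbar_n(\psi)=\chi_-(F)\geq\|\psi\|_T$.

Suppose that $\Gamma'=1$, so that $\dbar_n(\psi)=\beta_1(F)$. If $F$ is a
sphere or a disc, then $X$ is $S^1\times S^2$ or $S^1\times D^2$, and both
sides of (1) are zero. Otherwise $\chi(F)\leq0$ and $\beta_1(F)\neq0$, so
$(X,n)$ is exceptional by Lemma \ref{lem:basic}(e). The boundary of $X$ is a
union of tori and is empty exactly when $F$ is closed. Thus
$\beta_2(F)=\beta_3(\widehat X)$, and
\[
\dbar_0(\psi)=\chi_-(F)+1+\beta_2(F)\geq\|\psi\|_T+1+\beta_3(\widehat X).
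\qedhere
\]
\end{proof}

We end by showing that $\widehat X$ cannot be replaced by $X$ in part (2).

\begin{example}\label{ex:sphere}
Let $M$ be the torus bundle over $S^1$ with monodromy
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so that
$H_1(M;\Z)\cong\Z$. Let $X$ be $M$ with the interior of a small ball removed,
and let $\psi$ generate $H^1(X;\Z)$. A fiber that misses the ball shows that
$\|\psi\|_T=0$. The cover $Y$ is $T^2\times\R$ with a discrete family of balls
removed, so $\dbar_0(\psi)=\beta_1(Y)=2$. However,
$\|\psi\|_T+1+\beta_3(X)=1$.
\end{example}

\begin{thebibliography}{JKS}

\bibitem[Co]{Co} T. Cochran, \emph{Noncommutative knot theory}, Algebr. Geom.
Topol. \textbf{4} (2004), 347--398.

\bibitem[F1]{F1} S. Friedl, \emph{Reidemeister torsion, the Thurston norm and
Harvey's invariants}, Pacific J. Math. \textbf{230} (2007), 271--296.

\bibitem[F2]{F2} S. Friedl, \emph{Twisted Reidemeister torsion, the Thurston
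norm and fibered manifolds}, Geom. Dedicata \textbf{172} (2014), 135--145;
arXiv:1301.6844.

\bibitem[FL]{FL} S. Friedl and W. L\"uck, \emph{$L^2$-Euler characteristics
and the Thurston norm}, Proc. London Math. Soc. \textbf{118} (2019), 857--900.

\bibitem[Ha]{Ha} S. Harvey, \emph{Higher-order polynomial invariants of
3-manifolds giving lower bounds for the Thurston norm}, Topology \textbf{44}
(2005), 895--945. Our references are to the preprint arXiv:math/0207014.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Notes on Basic 3-Manifold Topology},
lecture notes, Cornell University.

\bibitem[JKS]{JKS} A. Jaikin-Zapirain, M. Kudlinska and P. S\'anchez-Peralta,
\emph{Thurston norm, polytopes and splitting complexity}, preprint (2026),
arXiv:2606.31774.

\bibitem[Mc]{Mc} C. McMullen, \emph{The Alexander polynomial of a 3-manifold
and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4)
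\textbf{35} (2002), 153--171.

\bibitem[Mi]{Mi} J. Milnor, \emph{Infinite cyclic coverings}, Conference on
the Topology of Manifolds, Prindle, Weber \& Schmidt, Boston, 1968, 115--133.

\bibitem[Pa]{Pa} D. Passman, \emph{The Algebraic Structure of Group Rings},
Wiley, New York, 1977.

\bibitem[St]{St} B. Stenstr\"om, \emph{Rings of Quotients}, Springer-Verlag,
New York, 1975.

\bibitem[Th]{Th} W. Thurston, \emph{A norm for the homology of 3-manifolds},
Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339, 99--130.

\bibitem[Tu]{Tu} V. Turaev, \emph{A homological estimate for the Thurston
norm}, preprint (2002), arXiv:math/0207267.

\end{thebibliography}

\end{document}
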